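# Graph Associahedra Are Asymptotically Facet-Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *watchman route* of a polytope is a closed walk in its skeleton that meets every facet. In a simple polytope each step reaches at most one new facet, and a facet-Hamiltonian cycle is a route that wastes no step. Akitaya, Cardinal, Felsner, Kleist, and Lauff asked whether every graph associahedron has such a cycle. We answer this up to a lower-order term and compare the answer with more general polytopes:

- Every graph associahedron with $f$ facets has a watchman route of length $f+O(f^{1-c})$, where $c>0$ is an absolute constant. All but $O(f^{1-c})$ facets are visited exactly once.
- The statement fails for nestohedra, whose routes may need $(2-o(1))f$ steps.
- For simple polytopes of fixed dimension $d$, the worst-case length of a shortest route is $\Theta(f^{2-1/\lfloor d/2\rfloor})$.

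The exact question, with no error term, remains open.

## 1 Introduction

How far must one walk along the edges of a polytope to touch all of its facets? We call a closed walk in the skeleton a *watchman route* if it contains a vertex of every facet. Its *length* is its number of steps.

Akitaya, Cardinal, Felsner, Kleist, and Lauff [1] introduced *facet-Hamiltonian cycles*, which meet every facet in one nonempty connected piece, and interpreted them as perfect watchman routes. They constructed such cycles for permutahedra, generalized associahedra, and several families of graph associahedra, and asked whether every graph associahedron has one. We prove the asymptotic form of this statement for all connected graphs. We do not settle its exact form.

### 1.1 Elementary properties

In a simple $d$-polytope, each step along an edge leaves one facet and enters one facet. A facet that a watchman route never enters must contain the whole route, and there are at most $d$ such facets. This gives the following.

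**Observation 1.** *Suppose that a simple $d$-polytope with $f$ facets has a watchman route of length $f+e$. Then $e\ge -d$, and all but at most $e+d$ facets are visited exactly once, that is, during a single cyclic interval of the route.*

Conversely, a facet-Hamiltonian cycle of a simple polytope has length at most $f$. The excess $e$ therefore measures how far a route is from being facet-Hamiltonian.

### 1.2 Graph associahedra

Let $G=(V,E)$ be a connected graph on $n\ge3$ vertices. A *tube* is a nonempty proper subset of $V$ that induces a connected subgraph. A *tubing* is a family of tubes, any two of which are nested or are disjoint with no edge between them.

The *graph associahedron* $\mathcal A(G)$ is a simple $(n-1)$-polytope [5, 15]. Its facets are the tubes and its vertices are the maximal tubings. Two maximal tubings are adjacent if they differ in one tube, and such a step is called a *flip*.

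Facet-Hamiltonian cycles of $\mathcal A(G)$ are given in [1] for complete graphs, paths, cycles, stars, wheels, fans, and complete split graphs. Our main result makes no assumption on $G$.

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for every connected graph $G$ with $f$ tubes, $\mathcal A(G)$ has a watchman route of length at most $f+Cf^{1-c}$. This route visits all but $O(f^{1-c})$ facets exactly once.*

The number $f$ ranges from $\Theta(n^2)$ for paths to $2^n-2$ for complete graphs. The same saving holds throughout this range.

Here is an outline of the proof. We partition the tubes into *bricks*, which are products of chains. A brick can be traversed without waste by a reflected Gray code. We also show that a brick can be reached from one fixed vertex of $\mathcal A(G)$ at a cost that depends only on $\log f$ and on the lengths of its chains. It remains to find a partition into few bricks.

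Long paths of degree-two vertices supply long chains directly. Outside such paths, a tube whose search tree has many leaves lies in a large Boolean cube, because many of these leaves can be added and removed independently. The main counting step, Lemma 6, shows that tubes whose search trees have few leaves are rare.

### 1.3 Nestohedra and simple polytopes

Nestohedra generalize graph associahedra by replacing the tubes with an arbitrary building set [15]. Theorem 1 does not extend to them.

**Theorem 2.** *There are nestohedra with arbitrarily many facets in which every watchman route has length at least $(2-o(1))f$, where $f$ is the number of facets.*

General simple polytopes can be much further from facet-Hamiltonian.

**Theorem 3.** *Fix $d\ge2$ and let $m=\lfloor d/2\rfloor$. Every simple $d$-polytope with $f$ facets has a watchman route of length $O_d(f^{2-1/m})$. For arbitrarily large $f$, there are simple $d$-polytopes in which every route has length $\Omega_d(f^{2-1/m})$.*

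The upper bound comes from a packing estimate. It interpolates between the Upper Bound Theorem, at $\ell=1$, and the linear diameter bound in fixed dimension, at $\ell$ proportional to $f$.

**Theorem 4.** *In a simple $d$-polytope with $f$ facets, where $d\ge2$, any set of at least two vertices with pairwise graph distance at least $\ell\ge1$ has $O_d\big((f/\ell)^{\lfloor d/2\rfloor}\big)$ elements.*

### 1.4 Related work

**Facet-Hamiltonian cycles.** For the classical associahedron these cycles first appeared as the rainbow cycles of Felsner, Kleist, Mütze, and Sering [8]. Besides the cycles listed above, [1] constructs facet-Hamiltonian paths for complete bipartite graphs and caterpillars. Behrooznia et al. [2] proved the conjecture from [1] that type $B$ permutahedra are facet-Hamiltonian. We know of no earlier bound close to $f$ that holds for all graph associahedra.

**Hamiltonian cycles.** Manneville and Pilaud [12] showed that graph associahedra are Hamiltonian. Cardinal, Merino, and Mütze [3] gave efficient Gray codes in the chordal case. These walks visit every vertex of the polytope, so they are usually much longer than $f$.

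**Watchman routes.** The name comes from the problem of guarding a polygon with a shortest closed curve [6, 14]. Its use for skeletons of polytopes follows [1].

**Methods.** Lemma 11 uses the usual reflection of Gray codes, as does the construction for permutahedra in [1]. Lemma 7 is modelled on the partition of a Boolean lattice by matroid activities [7]. Lemma 8 is a standard exchange argument of the kind used for spanning trees with many leaves; see [10]. Bounding flip distances through an elimination tree of small height is an idea of Cardinal, Pournin, and Valencia-Pabon [4]. Lemma 14 combines Larman's bound [11] with the facet-deletion argument of Kalai and Kleitman [9].

### 1.5 Open problems

**Graph associahedra.** Can the error term in Theorem 1 be removed? Our route repeatedly returns to one vertex, so it revisits some facets many times. An intermediate goal is a cycle that revisits no facet and misses only $o(f)$ of them.

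**Nestohedra.** Does every nestohedron have a watchman route of length $O(f)$?

### 1.6 Plan of the paper

Section 2 partitions families of connected sets into few cubes. Section 3 uses this to prove Theorem 1. Section 4 proves Theorem 2, and Section 5 proves Theorems 3 and 4.

## 2 Cube partitions of connected sets

Logarithms have base two, and $\phi$ is the binary entropy function. We use the standard fact that, for $\alpha\le1/2$, a set with at most $N$ elements has at most $2^{\phi(\alpha)N}$ subsets of size at most $\alpha N$.

For a vertex set $S$ of a graph, $\partial S$ denotes the set of vertices outside $S$ that have a neighbor in $S$. For a graph $H$ and a nonempty vertex set $R$, let $\mathcal F(H,R)$ be the family of connected vertex sets that contain $R$. A *cube* is a family $\{B\cup Y:Y\subseteq A\}$, where $A$ and $B$ are disjoint.

**Proposition 5.** *For every $\gamma>0$ there is $\delta>0$ with the following property. If $H$ has at most $N$ vertices and $1\le|R|\le\delta N$, then $\mathcal F(H,R)$ has a partition into at most*
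$$2^{\gamma N}+2^{1-\delta N}\,|\mathcal F(H,R)|$$
*cubes.*

### 2.1 Search trees

Write $\mathcal F=\mathcal F(H,R)$. Fix a root $r\in R$ and a linear order on $V(H)$.

Let $r\in S\subseteq U\subseteq V(H)$. The *search of $S$ in $U$* starts with $r$ as the only discovered vertex. Each round processes the smallest discovered vertex $v$ that has not yet been processed. If $v\in S$, its undiscovered neighbors in $U$ become discovered and are called the *children* of $v$. If $v\notin S$, nothing happens.

Vertices outside $S$ never discover anything. Hence the order in which the vertices of $S$ are processed does not depend on $U$, and neither does the parent of a discovered vertex. The set $S$ is connected exactly when all of its vertices are discovered. In that case the parent relation is a spanning tree of $H[S]$. A *leaf* of $S$ is a vertex of $S$ with no child in $S$.

**Lemma 6.** *Let $0<\eta\le1/4$, and let $\mathcal L$ consist of the sets in $\mathcal F$ with at most $\eta N$ leaves. Then*
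$$\sum_{S\in\mathcal L}(3/2)^{|\partial S|}\le 2^{2\phi(2\eta)N}\,|\mathcal F|.$$

*Proof.* For $S\in\mathcal L$, let $X_1(S)$ be its set of leaves. Let $X_2(S)$ be the set of vertices of $S$ whose parent has at least two children in $S$. In a rooted tree, $|X_2(S)|\le2|X_1(S)|$. So there are at most $2^{2\phi(2\eta)N}$ possible pairs $(X_1,X_2)$.

Fix one such pair and a set $U\in\mathcal F$. We generate a random subset of $U$ by running a search in $U$ and deciding membership as vertices are discovered. The root is a member. When a member $v$ is processed and discovers a nonempty set $C(v)$, we apply the first rule that fits:

1. If $v\in X_1$, no vertex of $C(v)$ is a member.
2. If $C(v)\cap X_2\ne\emptyset$, exactly the vertices of this intersection are members.
3. Otherwise, one uniformly random vertex of $C(v)$ is a member.

Let $S\in\mathcal L$ be a subset of $U$ with $(X_1(S),X_2(S))=(X_1,X_2)$. Along the search of $S$, rules 1 and 2 make the correct decisions. Rule 3 is used exactly at the vertices $v$ with one child in $S$. It succeeds with probability $1/|C(v)|\ge2^{-(|C(v)|-1)}$.

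The rejected children are distinct vertices of $U\setminus S$. Therefore $S$ is generated with probability at least $2^{-|U\setminus S|}$. Summing over $S$ and over the pairs gives
$$\sum_{S\in\mathcal L,\ S\subseteq U}2^{-|U\setminus S|}\le2^{2\phi(2\eta)N}.\tag{1}$$

Finally, $S\cup Y\in\mathcal F$ whenever $S\in\mathcal F$ and $Y\subseteq\partial S$. Thus
$$\sum_{S\in\mathcal L}(3/2)^{|\partial S|}
=\sum_{S\in\mathcal L}\ \sum_{Y\subseteq\partial S}2^{-|Y|}
\le\sum_{U\in\mathcal F}\ \sum_{S\in\mathcal L,\ S\subseteq U}2^{-|U\setminus S|},$$
and (1) finishes the proof. ∎

### 2.2 Active vertices

Fix $Z\subseteq V(H)\setminus R$. For $S\in\mathcal F$, run the search of $S$ in $S\cup Z$. A vertex $z\in Z$ is *active* if it is discovered and, when it is processed, has no undiscovered neighbor in $S\cup Z$. An active vertex need not belong to $S$. Let $A(S)$ be the set of active vertices.

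**Lemma 7.** *The cubes $\{(S\setminus A(S))\cup Y:Y\subseteq A(S)\}$, for $S\in\mathcal F$, form a partition of $\mathcal F$. Their number is $\sum_{S\in\mathcal F}2^{-|A(S)|}$.*

*Proof.* Let $S'=(S\setminus A(S))\cup Y$ with $Y\subseteq A(S)$. Then $R\subseteq S'$ and $S'\cup Z=S\cup Z$. An active vertex discovers nothing, whether or not it is a member. So the searches of $S$ and $S'$ in $S\cup Z$ perform the same rounds.

It follows that all of $S'$ is discovered, so $S'\in\mathcal F$, and that $A(S')=A(S)$. Every member of the cube of $S$ thus defines the same cube. Each cube contributes $1$ to the stated sum. ∎

*Proof of Proposition 5.* Choose $0<\beta\le1/2$ with $\phi(\beta)\le\gamma$. Then choose $0<\eta\le1/4$ with $2\phi(2\eta)\le\beta/4$. Put
$$D=\lceil2/\eta\rceil,\qquad p=\frac1{D+1},\qquad \delta=\min\{\beta/4,\ p\eta/24\}.$$

We first count the family $\mathcal L$ of Lemma 6. A set $S\in\mathcal F$ is the component of $r$ in $H-\partial S$, so it is determined by $\partial S$. Hence at most $2^{\gamma N}$ sets have $|\partial S|\le\beta N$. Since $\log(3/2)>1/2$, Lemma 6 shows that at most $2^{-\beta N/4}|\mathcal F|$ sets in $\mathcal L$ have a larger boundary. Therefore
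$$|\mathcal L|\le2^{\gamma N}+2^{-\delta N}|\mathcal F|.\tag{2}$$

Now put each vertex outside $R$ into $Z$ independently with probability $p$. Let $S\in\mathcal F\setminus\mathcal L$, and consider the search of $S$ in $V(H)$. At most $N/D\le\eta N/2$ leaves have more than $D$ children, and $|R|\le\eta N/4$. So at least $\eta N/4$ leaves lie outside $R$ and have at most $D$ children.

Such a leaf is active if it belongs to $Z$ and none of its children does. This has probability at least $p(1-p)^D\ge p/3$. The children of a leaf lie outside $S$, so the events for different leaves involve disjoint sets of vertices and are independent. Consequently,
$$\mathbb E\,2^{-|A(S)|}\le(1-p/6)^{\eta N/4}\le2^{-\delta N}.$$

By Lemma 7, some choice of $Z$ gives at most $|\mathcal L|+2^{-\delta N}|\mathcal F|$ cubes. Now apply (2). ∎

## 3 Watchman routes in graph associahedra

Let $\mathcal T$ consist of the tubes of $G$ together with $V$. Put
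$$F=|\mathcal T|=f+1,\qquad M=\log F.$$

Adding any subset of $\partial T$ to $T\in\mathcal T$ gives another member of $\mathcal T$. Also, shortest paths between different pairs of vertices have different vertex sets, so $F\ge n(n+1)/2$. These two facts give
$$|\partial T|\le M,\qquad n\le\sqrt{2F},\qquad \lceil\log(n+1)\rceil\le M.\tag{3}$$

### 3.1 Core and threads

We first show that $G$ is a subdivision of a graph with $O(M)$ vertices.

**Lemma 8.** *The set $V$ can be partitioned into a* core *$K$ with $|K|\le12M$ and at most $2M$ paths, called* threads. *Each thread has at least two vertices, and all of them have degree two in $G$. The two ends of a thread are attached to two distinct core vertices, called its* ports.

*Proof.* Take a spanning tree with the largest possible number $\lambda$ of leaves. Deleting any set of its leaves gives a member of $\mathcal T$, so $\lambda\le M$.

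Fewer than $2\lambda$ vertices have tree degree different from two. Deleting them from the tree leaves fewer than $2\lambda$ paths. For each such path $p_1,\dots,p_s$ with $s\ge6$, declare $p_3,\dots,p_{s-2}$ to be a thread. All other vertices form the core, whose size is at most $2\lambda+5\cdot2\lambda$.

Suppose that a thread vertex $u$ is incident to a non-tree edge $uv$. The tree path from $u$ to $v$ begins $u,a,b$, where $a$ and $b$ have tree degree two. If $v=b$, replacing $ua$ by $uv$ creates a leaf and destroys none. Otherwise, replacing $ab$ by $uv$ creates two leaves and destroys at most one. Both cases contradict the choice of the tree. ∎

### 3.2 Tools

For a linear order $\pi$ of $V$ and a vertex $u$, let $T_\pi(u)$ be the component containing $u$ in the subgraph induced by the prefix of $\pi$ that ends at $u$. It is standard that these sets, apart from $V$, form a maximal tubing [15]. Every component of every prefix is one of these sets.

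Suppose that $v$ immediately precedes $u$ and that we exchange them. If $v\notin T_\pi(u)$, the tubing does not change. Otherwise only the tube $T_\pi(v)$ is replaced. So an adjacent transposition costs at most one flip.

We fix a *home order* $\pi_0$. It lists the threads first and the core last. Within a thread, it lists the left half recursively, then the right half recursively, and then the middle vertex.

For a thread vertex $x$, the set $I(x)=T_{\pi_0}(x)$ is an interval of its thread. By (3), each vertex belongs to at most $M$ of these intervals. We record two consequences.

**Observation 9.** *Let $Q$ be a thread and $x\in Q$. The intervals $J$ of $Q$ whose last vertex in $\pi_0$ is $x$ are exactly those with $x\in J\subseteq I(x)$. Moreover, $\sum_{x\in Q}|I(x)|\le M|Q|$.*

**Lemma 10.** *Suppose that an order $\pi$ begins with the vertices of a set $W$, arranged as in $\pi_0$. Any $v\in W$ can be moved to the end of this initial segment with at most $13M$ flips.*

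*Proof.* Move $v$ to the right by adjacent transpositions. Passing a vertex $u$ changes the tubing only if $v\in T_\pi(u)$, where $\pi$ is the order before the move. We have $T_\pi(u)\subseteq T_{\pi_0}(u)$. At most $M+|K|\le13M$ of the sets $T_{\pi_0}(u)$ contain $v$. ∎

Let $C_1,\dots,C_t$ be disjoint sequences of distinct vertices, called *chains*. A *shuffle* is an order of their union that respects each chain. The *content* of a prefix of a shuffle is the vector $(a_1,\dots,a_t)$ that counts its vertices in each chain.

**Lemma 11.** *Let $h=\sum_i|C_i|$ and $P=\prod_i(|C_i|+1)$. There is a sequence of shuffles, joined by $P-h-1$ adjacent transpositions, in which every vector with $0\le a_i\le|C_i|$ occurs as the content of a prefix.*

*Proof.* The case $t=0$ is trivial. Let $C_t=(x_1,\dots,x_s)$, and take a sequence for the other chains, with parameters $h'$ and $P'$.

For $j=0,\dots,s$, run this sequence with $x_1,\dots,x_j$ placed in front and $x_{j+1},\dots,x_s$ placed behind. Run it forwards and backwards alternately. Between runs $j$ and $j+1$, move $x_{j+1}$ across the $h'$ other vertices.

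Run $j$ produces all contents with $a_t=j$. The number of transpositions is $(s+1)(P'-h'-1)+sh'=P-h-1$. ∎

### 3.3 Bricks

Take $U\in\mathcal T$, a vertex $r\in U$, and chains $C_1,\dots,C_t$ in $U\setminus\{r\}$. For a vector $a$ with $0\le a_i\le|C_i|$, delete from $U$ all but the first $a_i$ vertices of each $C_i$. Let $T(a)$ be the component of $r$ in what remains.

If the sets $T(a)$ are pairwise distinct, we call their family $\mathcal B$ a *brick*. Its *height* is $h(\mathcal B)=\sum_i|C_i|$. A single member of $\mathcal T$ is a brick of height zero.

**Lemma 12.** *For every brick $\mathcal B$, there is a closed walk in $\mathcal A(G)$ that starts at the tubing of $\pi_0$, meets the facet of every tube in $\mathcal B$, and has length at most*
$$|\mathcal B|+26M\,(M+h(\mathcal B)).$$

*Proof.* Consider the orders made of three parts:

1. the vertices outside $\partial U$ and outside the chains, arranged as in $\pi_0$;
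2. a shuffle of the chains;
3. the vertices of $\partial U$, in a fixed order.

The last two parts contain at most $M+h(\mathcal B)$ vertices. Starting from $\pi_0$, we can put these vertices in place one at a time, from last to first. By Lemma 10, every order of this form is within $13M(M+h(\mathcal B))$ flips of $\pi_0$.

Take the first part followed by a prefix of the shuffle with content $a$. This set avoids $\partial U$, so its component containing $r$ is $T(a)$. Thus the shuffles of Lemma 11 visit every tube of $\mathcal B$ with fewer than $|\mathcal B|$ flips. Walk from $\pi_0$ to the first of these orders, follow the sequence, and return. ∎

### 3.4 A partition into few bricks

**Proposition 13.** *There is an absolute constant $c_0>0$ such that $\mathcal T$ has a partition into bricks with*
$$\sum_{\mathcal B}(M+h(\mathcal B))=O(M^2F^{1-c_0}).$$

*Proof.* Let $\delta$ be given by Proposition 5 for $\gamma=1/40$. Fix $0<\varepsilon\le\min\{\delta,1/2\}$ with
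$$2\phi(\varepsilon)+6\varepsilon\le1/20.$$
If $F$ is bounded, bricks of height zero suffice. So we assume that $F$ is large, and in particular that $\varepsilon M\ge1$.

**Sets that avoid the core.** These are the intervals of the threads. By Observation 9, the intervals with last vertex $x$ form a brick. Here $U=I(x)$ and $r=x$, and the two chains are the two sides of $I(x)\setminus\{x\}$, read away from $x$.

There are at most $n$ such bricks, with total height at most $nM$. By (3), they contribute $O(M\sqrt F)$.

**Types.** Now let $T\in\mathcal T$ meet the core. Its *type* is the pair $(S,\mathcal Q)$, where $S=T\cap K$ and $\mathcal Q$ is the set of threads that meet $\partial T$.

A thread outside $\mathcal Q$ is contained in $T$ if it has a port in $S$, and is disjoint from $T$ otherwise. A thread $Q\in\mathcal Q$ with $q$ vertices is of one of two kinds.

- It is *one-sided* if exactly one port is in $S$. Then $T$ contains its first $i$ vertices, counted from that port, for some $0\le i\le q-1$. This gives $q$ possible states.
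- It is *two-sided* if both ports are in $S$. Then $Q\setminus T$ is a nonempty interval, called the *gap*. This gives $q(q+1)/2$ possible states.

Let $G_{\mathcal Q}$ be obtained from $G[K]$ by joining the two ports of every thread outside $\mathcal Q$. A set of the form just described is connected exactly when $S$ is connected in $G_{\mathcal Q}$. In particular, every combination of states occurs within a type.

Let $q^*$ be the largest size of a one-sided thread, with $q^*=1$ if there is none. Define the *weight* of the type by
$$w=\frac1{q^*}\prod_{Q\in\mathcal Q}|Q|.$$
The type is *heavy* if $w\ge F^\varepsilon$, and *light* otherwise.

**Heavy types.** Consider a heavy type with $\tau$ members. Group them by specifying, for each two-sided thread, the vertex $x$ of the gap that comes last in $\pi_0$.

Each group is a brick, with $U$ its largest member and $r$ any vertex of $S$. A one-sided thread contributes one chain, consisting of its first $q-1$ vertices. A two-sided thread contributes the two sides of $I(x)\setminus\{x\}$, read towards $x$.

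Since $2/(q+1)\le q^{-1/2}$, the number of these bricks is
$$\tau\prod_{Q\text{ one-sided}}\frac1{|Q|}\ \prod_{Q\text{ two-sided}}\frac2{|Q|+1}\ \le\ \frac{\tau}{q^*\sqrt w}.$$

By Observation 9, a two-sided thread contributes at most $M$ to the average height of these bricks. A one-sided thread contributes at most $q^*$. The average height is therefore at most $2M(M+q^*)$, and the type contributes at most $5M^2\tau/\sqrt w$ to our sum. Together, the heavy types contribute at most $5M^2F^{1-\varepsilon/2}$.

**Light types.** Every thread has at least two vertices. So a light type satisfies
$$|\mathcal Q|\le1+\log w\le2\varepsilon M.$$

The *profile* of a set $T$ of light type records:

- the first vertex $r$ of $S$ in $\pi_0$;
- the set $\mathcal Q$;
- which ports of threads in $\mathcal Q$ belong to $S$;
- the state of each thread in $\mathcal Q$.

The profile determines the weight, so it is shared only by sets of light type.

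The first three items have at most $12M$, $F^{2\phi(\varepsilon)}$, and $F^{4\varepsilon}$ choices, respectively. Once they are fixed, the states have at most $q^*w^2\le nF^{2\varepsilon}$ choices. By (3) and the choice of $\varepsilon$, there are at most $F^{0.6}$ profiles when $F$ is large.

Fix a profile. Obtain $H$ from $G_{\mathcal Q}$ by deleting the vertices that precede $r$ and the ports recorded as absent. Let $R$ consist of $r$ and the ports recorded as present. Then $T\mapsto T\cap K$ is a bijection from the sets with this profile to $\mathcal F(H,R)$. Its inverse adds the recorded parts of the threads in $\mathcal Q$, together with every other thread that has a port in the given set.

A cube $\{B\cup Y:Y\subseteq A\}$ in $\mathcal F(H,R)$ corresponds to a brick. To see this, let $U$ be the set corresponding to $B\cup A$, and make each vertex of $A$ a chain of length one. After $A\setminus Y$ is deleted from $U$, the component of $r$ is exactly the set corresponding to $B\cup Y$. This brick has height at most $12M$.

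Apply Proposition 5 with $N=12M$. This is allowed because $|R|\le1+4\varepsilon M\le\delta N$. Summing over all profiles gives at most
$$F^{0.6}\cdot F^{0.3}+2F^{1-12\delta}$$
bricks, each contributing at most $13M$.

The three contributions prove the proposition with $c_0=\min\{\varepsilon/2,\ 12\delta,\ 1/10\}$. ∎

*Proof of Theorem 1.* Take the partition from Proposition 13 and concatenate the closed walks from Lemma 12. The result is a watchman route of length at most
$$F+26M\sum_{\mathcal B}(M+h(\mathcal B))=F+O(M^3F^{1-c_0}).$$
This is $f+O(f^{1-c})$ for $c=c_0/2$. By (3), the dimension of $\mathcal A(G)$ is $O(\sqrt f)$. The last assertion of the theorem now follows from Observation 1. ∎

## 4 Nestohedra

A *connected building set* on $[n]$ is a family of nonempty subsets that contains $[n]$ and all singletons, and contains the union of any two intersecting members. Its *nestohedron* is a simple polytope with one facet for each member other than $[n]$. Two facets can meet only if the corresponding sets are nested or disjoint [15].

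*Proof of Theorem 2.* Take a Steiner triple system on $n\ge7$ points. It has $k=n(n-1)/6$ triples, any two of which share at most one point. The singletons, their complements, the complements of the triples, and $[n]$ form a connected building set. Its nestohedron has $f=k+2n$ facets.

The complements of two distinct triples intersect and are not nested. Hence the corresponding $k$ facets are pairwise disjoint. Fix a watchman route and a starting vertex. Call a step *fresh* if it reaches one of these $k$ facets for the first time. There are at least $k-1$ fresh steps.

Suppose that $a\to b$ and $b\to b'$ are consecutive fresh steps, and let $\Phi$ be the facet reached by the first. The second step must leave $\Phi$. In a simple polytope only one edge at $b$ leaves $\Phi$, and this edge is $ba$. Thus $b'=a$, so the second step is not fresh.

No two fresh steps are consecutive, and the route has length at least $2k-3=(2-o(1))f$. ∎

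## 5 Watchman routes in simple polytopes

We use two classical results. A $d$-polytope with $f$ facets has $O_d(f^m)$ vertices, where $m=\lfloor d/2\rfloor$ [13]. The graph of an $e$-polytope with $g$ facets has diameter at most $2^eg$, which is a weak form of Larman's bound [11].

**Lemma 14.** *Let $u$ be a vertex of a simple $e$-polytope $P$. Suppose that some vertex is at distance exactly $\rho\ge1$ from $u$. Then at least $\rho/2^{e+1}$ facets contain a vertex within distance $\rho$ of $u$.*

*Proof.* Let $g$ be the number of these facets, and keep only their defining inequalities. The resulting polyhedron has $u$ as a vertex. We can therefore make it bounded by adding one inequality that is strict on $P$. Call this polytope $P'$.

Near every vertex within distance $\rho$ of $u$, the polytopes $P$ and $P'$ coincide. So every vertex at distance less than $\rho$ has the same neighbors in both. It follows that $P'$ also has a vertex at distance $\rho$ from $u$. Hence $\rho\le2^e(g+1)\le2^{e+1}g$. ∎

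*Proof of Theorem 4.* Put $\rho=\lfloor(\ell-1)/(2d)\rfloor$. If $\rho=0$, the bound on the number of vertices suffices. Otherwise $\rho=\Theta_d(\ell)$, and the balls of radius $d\rho$ around the given vertices are pairwise disjoint.

Fix one of the given vertices $v$. Call a face *inner* if all of its vertices lie in the ball around $v$, and *outer* otherwise. Let $\mathcal E_j$ be the set of faces of codimension $j$ that have a vertex within distance $j\rho$ of $v$. The polytope itself is outer, because there is a second given vertex. All members of $\mathcal E_d$ are inner.

Let $\Phi\in\mathcal E_j$ be outer, with $j<d$, and let $u$ be a vertex of $\Phi$ within distance $j\rho$ of $v$. Some vertex of $\Phi$ is at distance more than $\rho$ from $u$. Applying Lemma 14 inside $\Phi$ shows that at least $\rho/2^{d+1}$ facets of $\Phi$ belong to $\mathcal E_{j+1}$.

A face of codimension $j+1$ lies in at most $d$ faces of codimension $j$. Writing $a=\rho/(d\,2^{d+1})$, we obtain
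$$|\mathcal E_{j+1}|\ge a\cdot|\{\Phi\in\mathcal E_j:\Phi\text{ is outer}\}|.$$
Choose the least $j\ge1$ for which at least half of $\mathcal E_j$ is inner. Then there are at least $(a/2)^j$ inner faces of codimension $j$.

Inner faces for different given vertices are distinct, since their balls are disjoint. The number of faces of codimension $j$ is at most $f^j$. It is also $O_d(f^m)$, because each vertex lies in $2^d$ faces. The number of given vertices is therefore
$$O_d\Big(\sum_{j=1}^d\frac{f^{\min\{j,m\}}}{\rho^j}\Big).$$
Larman's bound gives $1\le\rho\le\ell\le2^df$, so this is $O_d((f/\ell)^m)$. ∎

*Proof of Theorem 3.* If $m=1$, the polytope has $O(f)$ vertices, and we can traverse a spanning tree twice. The lower bound then follows from Observation 1. Assume from now on that $m\ge2$.

Choose a set of at most $f$ vertices that meets every facet. Order it so that each vertex is as far as possible from the earlier ones. For $i\ge2$, let $\ell_i$ be the distance from the $i$th vertex to the earlier ones.

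The numbers $\ell_i$ are nonincreasing, so the first $i$ vertices have pairwise distance at least $\ell_i$. Theorem 4 gives $\ell_i=O_d(f\,i^{-1/m})$. Join each vertex to a nearest earlier one by a shortest path. This produces a connected subgraph with at most
$$\sum_i\ell_i=O_d(f^{2-1/m})$$
edges. Traversing each edge twice gives a watchman route.

For the lower bound, let $s\ge2$. Take the product of $m$ polygons with $s^m$ sides each, and multiply by a segment if $d$ is odd. Selecting every $s^{m-1}$th vertex in each polygon gives $s^m$ vertices of the product with pairwise distance at least $s^{m-1}$. Truncate these vertices. The result is a simple $d$-polytope with $f=\Theta_d(s^m)$ facets.

Contracting the new facets maps a watchman route to a closed walk through all the selected vertices, without increasing its length. Every route therefore has length at least $s^{2m-1}=\Omega_d(f^{2-1/m})$. ∎

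## References

1. H. Akitaya, J. Cardinal, S. Felsner, L. Kleist, and R. Lauff. Facet-Hamiltonicity. *Proc. SODA*, 2025. arXiv:2411.02172.
2. N. Behrooznia, S. Brenner, A. Merino, T. Mütze, C. Rieck, and F. Verciani. Listing faces of polytopes. *Proc. SODA*, 2026. arXiv:2412.02584.
3. J. Cardinal, A. Merino, and T. Mütze. Combinatorial generation via permutation languages. IV. Elimination trees. *ACM Trans. Algorithms*, 2025.
4. J. Cardinal, L. Pournin, and M. Valencia-Pabon. Diameter estimates for graph associahedra. *Ann. Comb.* 26, 2022.
5. M. Carr and S. Devadoss. Coxeter complexes and graph-associahedra. *Topology Appl.* 153, 2006.
6. W. Chin and S. Ntafos. Optimum watchman routes. *Inform. Process. Lett.* 28, 1988.
7. H. Crapo. The Tutte polynomial. *Aequationes Math.* 3, 1969.
8. S. Felsner, L. Kleist, T. Mütze, and L. Sering. Rainbow cycles in flip graphs. *SIAM J. Discrete Math.* 34, 2020.
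9. G. Kalai and D. Kleitman. A quasi-polynomial bound for the diameter of graphs of polyhedra. *Bull. Amer. Math. Soc.* 26, 1992.
10. D. Kleitman and D. West. Spanning trees with many leaves. *SIAM J. Discrete Math.* 4, 1991.
11. D. Larman. Paths on polytopes. *Proc. London Math. Soc.* 20, 1970.
12. T. Manneville and V. Pilaud. Graph properties of graph associahedra. *Sém. Lothar. Combin.* 73, 2015.
13. P. McMullen. The maximum numbers of faces of a convex polytope. *Mathematika* 17, 1970.
14. J. S. B. Mitchell. Approximating watchman routes. *Proc. SODA*, 2013.
15. A. Postnikov. Permutohedra, associahedra, and beyond. *Int. Math. Res. Not.*, 2009.
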